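# Layered composites in finite crystal plasticity: general slip energies and the Γ-limit without hardening

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christowiak and Kreisbeck homogenized a planar composite of rigid layers and single-slip layers with slip energy γ². We extend their theorem to every even convex slip energy and every slip direction, and to several slip systems with hardening. For linear growth and slip parallel to the layers, we solve the problem left open by Davoli, Ferreira and Kreisbeck. Their candidate is not the Γ-limit. The true limit contains an explicit nonlocal fracture energy: for the slip energy |γ|, a crack across a section of length L costs at least L²/2, however small its opening.

## 1. Setting and results

### 1.1 The model

Let $\Omega\subset\mathbb R^2$ be a bounded, simply connected Lipschitz domain and let $\lambda\in(0,1)$. The soft layers are $S_i=\mathbb R\times(i\varepsilon,i\varepsilon+\lambda\varepsilon)$, $i\in\mathbb Z$. Their union has indicator function $\chi_\varepsilon$. The remaining layers are rigid.

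Write $a^\perp=(-a_2,a_1)$, $a\wedge b=a^\perp\cdot b$ and $N_t=\mathbb I+t\,e_1\otimes e_2$. For a unit vector $s$ and $m=s^\perp$, put
$$\mathcal M_s=\{R(\mathbb I+\gamma s\otimes m):R\in SO(2),\ \gamma\in\mathbb R\}=\{F:\det F=1,\ |Fs|=1\},$$
$$\mathcal N_s=\{F:\det F=1,\ |Fs|\le1\}.$$
On $\mathcal M_s$ we have $\gamma^2=|F|^2-2=|Fm|^2-1$.

Throughout, $f:\mathbb R\to[0,\infty)$ is even and convex, with $f(0)=0$ and $f\not\equiv0$. Set
$$\kappa=\lim_{t\to\infty}f(t)/t\in(0,\infty].$$
Let $\mathcal S$ be a finite set of pairwise non-parallel slip directions. Define $W(F)=f(\sqrt{|F|^2-2})$ on $\bigcup_{s\in\mathcal S}\mathcal M_s$, and $W=\infty$ elsewhere. On the space of $L^1$ maps with zero mean, let
$$E_\varepsilon(u)=\int_\Omega W(\nabla u)\,dx$$
if $u\in W^{1,1}(\Omega;\mathbb R^2)$ and $\nabla u\in SO(2)$ a.e. in the rigid layers. Otherwise let $E_\varepsilon(u)=\infty$.

Γ-limits are taken in $L^1$, and we subtract mean values without comment. Since $W(F)\ge c|F|-C$, sequences of bounded energy are relatively compact in $L^1$, with limits in $BV$. If $f\ge c\gamma^2-C$, they are bounded in $W^{1,2}$, so the $L^1$ and $L^2$ Γ-limits agree.

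### 1.2 Previous results

- Christowiak and Kreisbeck [CK17] found the Γ-limit for one slip system and $f=\gamma^2$, with a variant of growth $p\ge2$. They treated hardening plus dissipation, $f=\gamma^2+\sigma|\gamma|$, only for $s=e_1$.
- In [CK20] they treated stiff elastic layers in any dimension. There the soft energy is finite-valued, has growth $p>1$, and must have a polyconvex relaxation. See also [Chr], and [DK] for evolution.
- Ishikawa and Svadlenka [IS] found the limit for two orthogonal slip systems and $f=\gamma^2$. For other angles they identified part of the density, assuming that a Γ-limit of integral form exists. They list the case with dissipation as open.
- Davoli, Ferreira and Kreisbeck [DFK] studied $f=|\gamma|$, $s=e_1$. They showed that limits are $BV$ maps $u=R(x_2)x+\psi(x_2)$ with $\det\nabla u=1$. On this class they proved the lower bound
$$E_{\rm DFK}(u)=\int_\Omega|\psi'\cdot Re_1|\,dx+|D^su|(\Omega).$$
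They left open whether it is the Γ-limit, and obtained a full limit only after adding a second-order penalty.

### 1.3 New results

For $\Lambda>0$ define
$$\phi_\Lambda(t)=\inf\Big\{\frac1\Lambda\int_{(0,\Lambda)\times(0,1)}W(\nabla v):\ v\in W^{1,1},\ v=N_tx\text{ on the top and bottom sides}\Big\}.$$
The lateral sides are free.

**Theorem 1.** Assume one of the following.

- **(a)** $\mathcal S=\{s\}$ with $s_2\ne0$, and $f$ is arbitrary. Let $K$ be the closed interval with endpoints $0$ and $t_*=-2s_1/s_2$.
- **(b)** $\mathcal S=\{e_1\}$ and $\kappa=\infty$. Let $K=\mathbb R$ and $\phi=f$.
- **(c)** $\mathcal S$ has at least two elements and $f\ge c\gamma^2-C$ with $c>0$. Let $K=\mathbb R$.

In cases (a) and (c), $\phi=\lim_{\Lambda\to\infty}\phi_\Lambda$ exists and is finite, convex and continuous on $K$. In all three cases $E_\varepsilon$ Γ-converges to
$$E(u)=\lambda\int_\Omega\phi(\gamma/\lambda)\,dx$$
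if $u\in W^{1,1}$ and $\nabla u=RN_{\gamma(x)}$, with $R\in SO(2)$ constant and $\gamma/\lambda\in K$ a.e. Otherwise $E(u)=\infty$.

**Proposition 2.** In case (a), let $T=|t_*|>0$ and $t\in K$.

1. If $f=|\gamma|^p$ with $p\ge2$, then $\phi(t)=(s_1^2t^2-2s_1s_2t)^{p/2}$.
2. If $f=|\gamma|$, then $\phi(t)=|t|$.
3. If $f=\gamma^2+\sigma|\gamma|$ with $\sigma>0$ and $\sigma(4-T^2)\ge2T^3$, then $\phi(t)=(\sigma+T)|t|$.

For $f=\gamma^2$, cases (a) and (b) give Theorem 1.1 of [CK17]. In item 3, homogenization removes the hardening and raises the yield stress instead.

The remaining single-slip case is $s=e_1$, $\kappa<\infty$. A *segment* over a bounded interval $I$ is a map $\ell(x)=p+x\tau$ with $|\tau|=1$. For two segments define
$$\Psi_I(\ell^-,\ell^+)=\min_{a,b\in\bar I}\int_I\big(|x-a|+|\ell^+(b)-\ell^-(a)|+|x-b|\big)\,dx.$$
This is continuous in $I$ and $\ell^\pm$. If $I=(-L/2,L/2)$, then
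$$\Psi_I=\frac{L^2}2+\min_{a,b\in\bar I}\big\{a^2+b^2+L|\ell^+(b)-\ell^-(a)|\big\}.\tag{1.1}$$

For the next two theorems assume that $\Omega=\{x:x_2\in J,\ x_1\in I(x_2)\}$, where the intervals $I(y)$ have endpoints depending continuously on $y\in J$. Every bounded convex domain is of this kind. Let $\mathcal C$ be the set of $u\in BV(\Omega;\mathbb R^2)$ of the form
$$u(x)=R(x_2)\big(x+g(x_2)e_1+n(x_2)e_2\big),\tag{1.2}$$
where $g\in BV_{\rm loc}(J)$, and $(R,n):J\to SO(2)\times\mathbb R$ is piecewise constant with a locally finite jump set $Z\subset J$. We call the points of $Z$ *cracks*. At a crack $y$, the two traces of $u$ are segments $\ell^\pm_y$ over $I(y)$.

**Theorem 3.** Let $\mathcal S=\{e_1\}$ and $\kappa<\infty$. Then $E_\varepsilon$ Γ-converges to the functional that equals $\infty$ outside $\mathcal C$ and, on $\mathcal C$, equals
$$E(u)=\int_J|I(y)|\,\lambda f(g'/\lambda)\,dy+\kappa\int_{J\setminus Z}|I(y)|\,d|D^sg|+\kappa\sum_{y\in Z}\Psi_{I(y)}(\ell_y^-,\ell_y^+).$$

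This answers the question of [DFK] negatively. Take $f=|\gamma|$ and $\Omega=(0,1)^2$.

- For $u=x+\delta e_2\mathbf 1_{\{x_2>1/2\}}$ with $\delta>0$, we have $E_{\rm DFK}(u)=\delta$ but $E(u)=\frac12+\delta$.
- For $u=x+c(x_2)e_2$ with $c$ the Cantor function, $E_{\rm DFK}(u)=1$ but $E(u)=\infty$.

The last theorem finds the order of hardening that suppresses cracks.

**Theorem 4.** In Theorem 3 replace $f$ by $f(\gamma)+\eta_\varepsilon\gamma^2$, where $0\le\eta_\varepsilon\to0$. If $\eta_\varepsilon/\varepsilon\to0$, the Γ-limit is still $E$. If $\eta_\varepsilon/\varepsilon\to\infty$, it is $E$ on maps without cracks and $\infty$ otherwise.

We do not obtain a closed form of $\phi$ for every $f$. As in the cited papers, deformations are not required to be injective.

## 2. Two tools

By Reshetnyak's theorem [Res], a Sobolev map with gradient in $SO(2)$ on a connected open set is a rigid motion.

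We also use the theorem of Müller and Šverák [MS, Theorem 1.3], in the form quoted in [CK17]. Let $U_1,U_2,\dots$ be uniformly bounded, relatively open subsets of $\{\det=1\}$, each contained in the rank-one convex hull of the next. Suppose that all limits of sequences $F_i\in U_i$ lie in a set $\mathcal M\subset\{\det=1\}$. Then for $N\in U_1$ and any bounded domain $U$, there is a Lipschitz map $v$ with $\nabla v\in\mathcal M$ a.e. and $v=Nx$ on $\partial U$.

The following consequence is essentially known; see [CT, CK17] for (i) and [CDK, IS] for the laminates in (ii).

**Lemma 5.** Let $U$ be a bounded domain.

(i) For $N\in\mathcal N_s$ and $\delta>0$, there is $v\in Nx+W_0^{1,\infty}(U)$ with $\nabla v\in\mathcal M_s$ and $|\nabla v\,m|\le|Nm|+\delta$ a.e.

(ii) If $s,s'$ are not parallel and $\det N=1$, there is $v\in Nx+W_0^{1,\infty}(U)$ with $\nabla v\in\mathcal M_s\cup\mathcal M_{s'}$ and $|\nabla v|\le C|N|$ a.e.

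*Proof.* (i) We may assume $|Ns|<1$. Take $M=|Nm|+\delta$ and
$$U_i(s,M)=\{\det F=1,\ 1-2^{1-i}<|Fs|<1,\ |Fm|<M\}.$$
Along the rank-one line $F+rFm\otimes s$, the determinant and the image of $m$ are constant, while $|Fs+rFm|\to\infty$ as $r\to\pm\infty$. So each $F\in U_i$ lies on a rank-one segment with endpoints in $U_{i+1}$, and the theorem applies.

(ii) Choose the sign of $s'$ so that $Ns\cdot Ns'\ge0$. Write $\{s,s'\}=\{\alpha\nu\pm\beta\nu^\perp\}$ with $|\nu|=1$ and $\alpha,\beta>0$, and put $a=N\nu$. Then $\alpha|a|\ge\beta|N\nu^\perp|\ge\beta/|a|$.

Define a rank-one line by $F_r\nu=a$ and $F_r\nu^\perp=ra+a^\perp/|a|^2$. It contains $N$ at a parameter with $|r|\le\alpha/\beta$. At each of the parameters $r=\pm\alpha/\beta$, one of the two slip directions has an image of squared length $\beta^2/|a|^2\le\alpha\beta<1$.

Hence the theorem applies to the sequence consisting of $\{\det F=1,\ |F|<M\}$ followed by $U_i(s,CM)\cup U_i(s',CM)$, $i\ge1$. Take $M=2|N|$. ∎

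A *passage* from $\ell^-$ to $\ell^+$ is a map $v\in W^{1,1}(I\times(0,h);\mathbb R^2)$ with $W(\nabla v)<\infty$ a.e., whose bottom and top traces are the segments $\ell^\pm(x)=p^\pm+x\tau^\pm$. Set
$$\operatorname{len}(x)=\int_0^h|\partial_2v(x,y)|\,dy,\qquad B(x)=\int_0^h(v(x,y)-\ell^-(x))\wedge\partial_2v(x,y)\,dy.$$
Note that $|B|\le\operatorname{len}^2$.

**Lemma 6.** If there is one slip system, or if $v\in W^{1,2}$, a passage satisfies
$$-\tfrac12B'=\tfrac12(\tau^-+\tau^+)\wedge(\ell^+-\ell^-)-h\quad\text{in }\mathcal D'(I).\tag{2.1}$$
The right side is affine with slope $\tau^-\wedge\tau^+$. Thus $B$ agrees a.e. with a polynomial of degree at most two.

For one slip system and $\xi\in C^1(\mathbb R^2;\mathbb R^2)$, also
$$\frac{d}{dx}\int_0^h\xi(v)\cdot\partial_2v\,dy=\xi(\ell^+)\cdot\tau^+-\xi(\ell^-)\cdot\tau^-+\int_0^h(\operatorname{curl}\xi)(v)\,dy.\tag{2.2}$$

*Proof.* For smooth $v$ and $w=v-\ell^-$,
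$$2\det\nabla v=\partial_1(w\wedge\partial_2w)+\partial_2\big((\tau^-+\partial_1v)\wedge w\big),$$
$$(\operatorname{curl}\xi)(v)\det\nabla v=\partial_1(\xi(v)\cdot\partial_2v)-\partial_2(\xi(v)\cdot\partial_1v).$$
Extend the passage by rigid motions above and below, and mollify it. Integrate these identities over $-\rho<y<h+\rho$. We let first the mollification parameter and then $\rho$ tend to zero, and use $\det\nabla v=1$.

For $v\in W^{1,2}$, the terms of the first identity converge directly.

For one slip system, $v$ is locally bounded. Indeed, on a small square with sides parallel to $s$ and $m$, its mean along the $s$-direction is a $W^{1,1}$ function of one variable, and $v$ differs from this mean by at most the side length. So the mollifications of $v$ and $\partial_sv$ converge a.e. and locally boundedly, while those of $\nabla v$ converge in $L^1_{\rm loc}$. Since $\det\nabla v=\partial_sv\wedge\partial_mv$, all terms converge. ∎

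## 3. The function φ

In this section we are in case (a) or (c), and $K\neq\{0\}$.

**Lemma 7.** On $K$, the limit $\phi=\lim_\Lambda\phi_\Lambda=\sup_\Lambda\phi_\Lambda$ is finite, convex and continuous, and $\phi(0)=0$. The convergence is locally uniform in the interior of $K$. In case (a), every finite convex function $G\le W$ satisfies
$$G(N_t)\le\phi(t)\le\frac t{t_*}f(t_*).\tag{3.1}$$

*Proof.* In case (a), $N_{t_*}\in\mathcal M_s$. Stacking $\mathbb I$ and $N_{t_*}$ gives $\phi_\Lambda(t)\le(t/t_*)f(t_*)$. In case (c), Lemma 5(ii) bounds $\phi_\Lambda$ locally in $t$, uniformly in $\Lambda$.

Restricting competitors shows that $\Lambda\phi_\Lambda(t)$ is superadditive in $\Lambda$. As it is nonnegative, the limit exists and equals the supremum.

Stacking two rescaled competitors gives, for $0<\theta<1$,
$$\phi_\Lambda(\theta t+(1-\theta)t')\le\theta\phi_{\Lambda/\theta}(t)+(1-\theta)\phi_{\Lambda/(1-\theta)}(t').$$
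So $\phi$ is convex, hence continuous in the interior of $K$.

Let $t_j\to t\in\operatorname{int}K$ and $\Lambda_j\to\infty$. Write $t=\theta t_j+(1-\theta)t_j'$. For large $j$ the stacking inequality gives
$$\phi_{\theta\Lambda_j}(t)\le\theta\phi_{\Lambda_j}(t_j)+C(1-\theta).$$
Letting $j\to\infty$ and then $\theta\to1$ yields $\liminf_j\phi_{\Lambda_j}(t_j)\ge\phi(t)$. Together with $\phi_\Lambda\le\phi$, this proves locally uniform convergence.

In case (a), the mean of $\partial_2v$ for any competitor is $N_te_2$. Apart from two corner triangles, the rectangle is filled by line segments in direction $s$ joining bottom to top. Since $|\partial_sv|=1$, the mean of $\partial_sv$ is $N_ts+O(1/\Lambda)$. The vectors $s$ and $e_2$ are independent, so Jensen's inequality gives (3.1).

Finally,
$$\sqrt{|F|^2-2\det F}=\sqrt{(F_{11}-F_{22})^2+(F_{12}+F_{21})^2}$$
is a seminorm; this is the minorant of [CT]. Composing it with $f$ and using (3.1) gives
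$$f(t)\le\phi(t)\le(t/t_*)f(t_*).\tag{3.2}$$
This proves continuity at both endpoints of $K$. ∎

**Proof of Proposition 2.** For item 1, apply (3.1) with $G(F)=(|Fm|^2-1)_+^{p/2}$, as in [Con, CK17]. Lemma 5(i) gives the matching upper bound, and $|N_tm|^2-1=s_1^2t^2-2s_1s_2t$. Item 2 follows from (3.2).

For item 3, by (3.1) it suffices to find an affine $G\le W$ with $G(\mathbb I)=0$ and $G(N_{t_*})=f(T)$.

Identify the target plane with $\mathbb C$ so that $s=1$ and $m=i$. On $\mathcal M_s$ we then have $Fm-iFs=\gamma Fs$. The matrix $N_{t_*}$ has slip $\varsigma T$ for some $\varsigma\in\{\pm1\}$. Put
$$a=N_{t_*}s,\qquad A=\sigma+T,\qquad c=\frac{4+T^2}2,\qquad\beta=\frac{(c+TA)\bar a-c}{T},$$
$$G(F)=\operatorname{Re}\big[c\,Fs+\varsigma\beta(Fm-iFs)\big]-c.$$
Then $G(\mathbb I)=0$ and $G(N_{t_*})=TA=f(T)$.

From $|a|=1$ and $\operatorname{Re}a=s_2^2-s_1^2=1-T^2/c$ we obtain
$$|\beta|^2=2c+A(A+2T),\qquad\operatorname{Re}\beta=\sigma-\frac{T^2A}c=\frac{\sigma(4-T^2)-2T^3}{4+T^2}\ge0.$$
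Therefore, for $F\in\mathcal M_s$ and $r=|\gamma|$, we have $G(F)\le|c+\beta r|-c$. Expanding gives
$$(c+r^2+\sigma r)^2-|c+\beta r|^2=r(r-T)^2(r+2A)\ge0.$$
Hence $G\le W$. ∎

The next lemma replaces polyconvexity in the lower bound. It corrects boundary values without a cut-off, which would violate the constraints.

**Lemma 8.** For all $M,\eta>0$ there are $\Lambda,\delta>0$ with the following property. Let $v\in W^{1,1}((0,\Lambda)\times(0,1);\mathbb R^2)$ be the identity on the bottom side and affine on the top side. Let $P$ be the midpoint of the top side and $d=v(P)-P$. If $|d-te_1|\le\delta$ for some $t\in K\cap[-M,M]$, then
$$\frac1\Lambda\int W(\nabla v)\ge\phi(t)-\eta.$$

*Proof.* Extend $v$ to $1<x_2<2$ by the point reflection $v(x)=2v(P)-v(2P-x)$. The traces match because $v$ is affine on the top side. The energy doubles, and $v(x)=x+2d$ on $x_2=2$. Thus the new top side is merely translated.

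Put $t_0=t_*/2$ in case (a) and $t_0=1$ in case (c). Fix $\rho\in(0,1)$ and write
$$\rho e_1+2(te_1-d)/t_0=wb,\qquad w>0,\ |b|=1.$$
For small $\delta$, the pair $(w,b)$ is close to $(\rho,e_1)$. The band of width $w$ and direction $b$ through the centre of $(0,\Lambda)\times(2,2+2\rho)$ then avoids the top and bottom of this rectangle.

Extend $v$ continuously to the rectangle, with gradient $\mathbb I+t_0b\otimes b^\perp$ in the band and $\mathbb I$ outside it. On the top side we get exactly $v(x)=x+(2t+\rho t_0)e_1$.

The gradient in the band has determinant one and is close to $N_{t_0}$. In case (a), $|N_{t_0}s|=|s_2|<1$. So in both cases Lemma 5 makes the band admissible at a cost of at most $C\rho\Lambda$. After rescaling,
$$(1+\rho)\,\phi_{\Lambda/(2+2\rho)}(t_\rho)\le\frac1\Lambda\int_{(0,\Lambda)\times(0,1)}W(\nabla v)+C\rho,\qquad t_\rho=\frac{t+\rho t_0/2}{1+\rho}.$$

Choose $\rho$ so that $C\rho+|\phi(t_\rho)-\phi(t)|\le\eta/2$ for all $t\in K\cap[-M,M]$. The values $t_\rho$ lie in a compact subset of $\operatorname{int}K$. By Lemma 7, choose $\Lambda$ so that $\phi_{\Lambda/(2+2\rho)}\ge\phi-\eta/2$ on that subset. Choose $\delta$ last. ∎

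## 4. Proof of Theorem 1(a) and (c)

Let $u_\varepsilon\to u$ in $L^1$ with bounded energy. We pass to a subsequence realizing the lower limit of the energies, and to further subsequences when needed. Put $h=\lambda\varepsilon$.

### 4.1 Structure of the limit

Fix a rectangle $Q=I\times J'\Subset\Omega$, and work in a slightly larger one. For each soft layer $S_i$ meeting $Q$, let $G_i$ and $G_{i+1}$ be the rigid motions representing $u_\varepsilon$ just below and above it. Let $R_i$ be the rotation of $G_i$. Define the affine function
$$d_i(x)=h^{-1}R_i^T(G_{i+1}-G_i)(x,i\varepsilon+h).$$
On $I\times(i\varepsilon,i\varepsilon+h)$, the map $u_\varepsilon$ is a passage with $\ell^+-\ell^-=hR_i(e_2+d_i)$.

Let $\omega_i$ be the integral of $1+|\partial_2u_\varepsilon|^r$ over this strip, where $r=1$ in case (a) and $r=2$ in case (c). Then $\sum_i\omega_i\le C$. We claim that
$$\|B\|_{L^1(I)}\le Ch\omega_i,\qquad h\|d_i\|_{L^\infty(I)}^2\le C\omega_i.\tag{4.1}$$

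In case (c), this follows from $\operatorname{len}^2\le h\int|\partial_2u_\varepsilon|^2dy$, from $h|e_2+d_i|\le\operatorname{len}$, and from the fact that $d_i$ is affine.

In case (a), $u_\varepsilon$ is 1-Lipschitz on almost every line in direction $s$. These lines cross the layer in length $h/|s_2|$. Hence $|u_\varepsilon-\ell^-|\le Ch$ in the strip. Comparing the two ends of a crossing also gives
$$|s+s_2d_i|\le1\quad\text{on }I.\tag{4.2}$$
These two bounds imply (4.1).

By (4.1), $|R_{i+1}-R_i|\le Ch|d_i'|\le C\sqrt h$. So for small $\varepsilon$ we have $|R_{i+1}-R_i|\le C|\tau^-\wedge\tau^+|$. All norms on quadratic polynomials are equivalent, so (2.1) and (4.1) improve this to
$$|R_{i+1}-R_i|\le Ch\omega_i,\qquad|d_i'|\le C\omega_i.$$
The right side of (2.1) is therefore $h\,d_i\cdot e_2+O(h\omega_i)$, and hence $|d_i\cdot e_2|\le C\omega_i$. With $t_i$ the value of $d_i\cdot e_1$ at the midpoint of $I$, we obtain
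$$\sum_i|R_{i+1}-R_i|\le C\varepsilon,\qquad\|d_i-t_ie_1\|_{L^\infty(I)}\le C\omega_i,\qquad\sum_i\varepsilon t_i^2\le C.\tag{4.3}$$

Thus the $R_i$ converge, uniformly in $i$, to one rotation $R$. The functions $t_\varepsilon$, equal to $t_i$ for $i\varepsilon<x_2<(i+1)\varepsilon$, converge weakly in $L^2(Q)$ to some $t$.

Let $\hat u_\varepsilon$ equal $G_i$ on $S_i$ and on the rigid layer below it. Then $\|\hat u_\varepsilon-u_\varepsilon\|_{L^1(Q)}\le C\varepsilon$. The map $\hat u_\varepsilon$ has gradients $R_i$, and jumps $hR_id_i$ across horizontal lines spaced $\varepsilon$ apart. Passing to the limit in its distributional derivative gives
$$\nabla u=R(\mathbb I+\lambda t\,e_1\otimes e_2)\quad\text{in }Q.$$
Since $Re_1=\partial_1u$, overlapping rectangles have the same $R$. Hence $u\in W^{1,1}(\Omega)$ and $\nabla u=RN_\gamma$, with $\gamma=\lambda t$ on $Q$.

Call a layer *good* if $\omega_i\le\sqrt\varepsilon$. The periods containing the other layers have total area $O(\sqrt\varepsilon)$. In case (a), $K=\{t:|s+s_2te_1|\le1\}$. So (4.2) and (4.3) show that $\operatorname{dist}(t_i,K)\to0$ uniformly over good layers.

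Replace $t_i$ by its projection onto $K$ on good layers, and by $0$ on the others. The weak limit is unchanged, so $t\in K$ a.e. Moreover, $d_i-t_ie_1\to0$ uniformly over good layers.

### 4.2 Lower bound

If $K=\{0\}$ there is nothing more to prove. Otherwise fix $M,\eta>0$ and take $\Lambda$ from Lemma 8.

Divide each good layer with $|t_i|\le M$ into blocks of size $\Lambda h\times h$ inside $Q$. The leftover area is $O(\varepsilon)$ in total. For small $\varepsilon$, Lemma 8 applies to $G_i^{-1}\circ u_\varepsilon$ on each block, after rescaling. With $t_\varepsilon^M=t_\varepsilon\mathbf 1_{\{|t_\varepsilon|\le M\}}$, this gives
$$\int_QW(\nabla u_\varepsilon)\ge\lambda\int_Q\phi(t_\varepsilon^M)-\eta|Q|-o(1).$$

A weak limit $t^M$ of $t_\varepsilon^M$ satisfies $\|t^M-t\|_{L^1}\le C/M$. Use the convexity of $\phi$, let $\eta\to0$, and then let $M\to\infty$ using Fatou's lemma. This yields
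$$\liminf_{\varepsilon\to0}\int_QW(\nabla u_\varepsilon)\ge\lambda\int_Q\phi(\gamma/\lambda).$$
Summing over finite disjoint families of rectangles that exhaust $\Omega$ proves the lower bound.

### 4.3 Upper bound

Let $E(u)<\infty$. Then $\partial_1\gamma=0$. Truncating $\gamma$ preserves this property and does not increase $E$. The truncated field $RN_\gamma$ is still a gradient, because $\Omega$ is simply connected. Since the Γ-limsup is lower semicontinuous, we may assume that $t=\gamma/\lambda$ is bounded.

For each connected component $U$ of a set $\Omega\cap S_i$, let $t_U\in K$ be the mean of $t$ over $U$. Let $P_U$ be the projection of $U$ onto the $x_1$-axis, and put $t_\varepsilon=\sum_Ut_U\mathbf 1_U$. We claim that
$$\sum_U(h|P_U|-|U|)\le2h\,\mathcal H^1(\partial\Omega),\qquad t_\varepsilon-\chi_\varepsilon t\to0\ \text{in }L^1(\Omega).\tag{4.4}$$

For the first claim, a nonempty vertical section of $U$ either crosses the whole layer or has a component with an endpoint on $\partial\Omega$. Each boundary point is such an endpoint at most twice. Integrate this count over $x_1$.

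For the second claim, apply the area formula to Lipschitz parametrizations of $\partial\Omega$. It shows that almost every horizontal line meets $\partial\Omega$ only at points with a non-horizontal tangent. At such a point, the line passes from $\Omega$ to the exterior of $\bar\Omega$.

Let $(\alpha,\beta)\times\{y\}$ be a maximal chord of $\Omega$ on such a line, and let $\eta>0$. Suppose $\varepsilon$ is small and the chord lies in a soft layer. Then its component $U$ contains the part of that layer over $(\alpha+\eta,\beta-\eta)$, and is contained in the part over $(\alpha-\eta,\beta+\eta)$. On the former part, $t$ depends only on $x_2$. Lebesgue's differentiation theorem gives $t_\varepsilon-\chi_\varepsilon t\to0$ a.e., which proves (4.4).

In particular $t_\varepsilon\rightharpoonup\gamma$. Since $t_\varepsilon$ is locally a function of $x_2$, there is $g_\varepsilon$ with $\nabla g_\varepsilon=(0,t_\varepsilon)$.

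We have $\phi_\Lambda\le\phi$ for every $\Lambda$. Hence there is a map $\varphi_U$ on $P_U\times(i\varepsilon,i\varepsilon+h)$, vanishing on the top and bottom sides, such that
$$\int W(N_{t_U}+\nabla\varphi_U)\le h|P_U|(\phi(t_U)+\varepsilon).$$
Define
$$u_\varepsilon=R\Big(x+g_\varepsilon e_1+\sum_U\varphi_U\mathbf 1_U\Big).$$
Its traces match at all interfaces, and its gradient is $R$ in the rigid layers. By (4.4) and Jensen's inequality,
$$\int_\Omega W(\nabla u_\varepsilon)\le\sum_U|U|\phi(t_U)+C\varepsilon\le\int_\Omega\chi_\varepsilon\phi(t)+C\varepsilon\longrightarrow E(u).$$

So $u_\varepsilon$ is bounded in $W^{1,1}(\Omega)$. The Poincaré inequality across each layer gives $\sum_U\varphi_U\mathbf 1_U\to0$ in $L^1_{\rm loc}$. Therefore $u_\varepsilon\to u$ in $L^1$. ∎

## 5. The cost of a crack

From now on $\mathcal S=\{e_1\}$. Each segment lies on an oriented line.

The next proof treats the images of vertical fibres as one-dimensional currents. Its use of duality is in the spirit of minimal connections [BCL]. A related nonlocal effect of a Jacobian term was found in [AD].

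**Lemma 9.** Let $v_j$ be passages on $I\times(0,h_j)$ with $h_j\to0$. Suppose their boundary segments converge to $\ell^\pm$, and that $\ell^-$ and $\ell^+$ lie on different oriented lines. Then
$$\liminf_j\int|\partial_2v_j|\ge\Psi_I(\ell^-,\ell^+).$$

*Proof.* Let $I=(-L/2,L/2)$ and $d=p^+-p^-$. We may assume that the integrals converge to a finite limit.

**Case 1: the same line, with opposite orientations.** Write $d=k\tau^-$. The limit is at least
$$\int_I|\ell^+-\ell^-|\,dx=\int_I|k-2x|\,dx.$$
This is the value of the expression defining $\Psi_I$ when $a=b$ is the point of $\bar I$ closest to $k/2$.

**Case 2: different lines.** The images of the two segments now share at most one point.

*Step 1: limits of the fibres.* For a.e. $x$ define a vector measure on $\mathbb R^2$ by
$$V_x^j(\xi)=\int_0^{h_j}\xi(v_j(x,y))\cdot\partial_2v_j(x,y)\,dy.$$
Its mass is at most $\operatorname{len}_j(x)$. By Fatou's lemma there is a typical point $x'$ and a subsequence along which $\operatorname{len}_j(x')$ is bounded. We may assume that $V_{x'}^j$ converges weakly*. Its limit has compact support.

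Integrate (2.2) from $x'$ to $x$, first for a countable dense family of test fields. The last term is at most $Lh_j\|\operatorname{curl}\xi\|_\infty\to0$. Hence there is a compactly supported finite vector measure $V$ such that, for a.e. $x$, the measures $V_x^j$ converge in distributions to
$$V_x(\xi)=V(\xi)+\int_0^x\big[\xi(\ell^+(a))\cdot\tau^+-\xi(\ell^-(a))\cdot\tau^-\big]\,da.$$
Each fibre joins the two boundary segments, so
$$V(\nabla\psi)=\psi(p^+)-\psi(p^-)\qquad\text{for }\psi\in C^1(\mathbb R^2).\tag{5.1}$$
Writing $\|\cdot\|$ for mass, lower semicontinuity and Fatou's lemma give
$$\lim_j\int|\partial_2v_j|\ge\int_I\|V_x\|\,dx.$$

*Step 2: decomposition of $V$.* The restriction of $V$ to any line $\{z:\nu\cdot z=c\}$ is tangential. To see this, insert
$$\psi(z)=\delta\,\zeta(z)\arctan\frac{\nu\cdot z-c}{\delta}$$
in (5.1), with $\zeta$ smooth, and let $\delta\to0$.

We can therefore write
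$$V(\xi)=V'(\xi)+\sum_\pm\int_I\theta^\pm(a)\,\xi(\ell^\pm(a))\cdot\tau^\pm\,da,$$
where $\theta^\pm\in L^1(I)$, and $V'$ is singular with respect to length measure on both segments.

In $V_x$, the density $\theta^\pm(a)$ changes by one in absolute value when $a$ lies between $0$ and $x$. Otherwise it is unchanged. For fixed $a$, the change occurs for a set of $x$ of length $L/2-|a|$. Using $|\theta\pm1|\ge1-|\theta|$, we find
$$\begin{aligned}\int_I\|V_x\|\,dx&\ge L\|V'\|+\sum_\pm\int_I\Big[\big(\tfrac L2+|a|\big)|\theta^\pm|+\big(\tfrac L2-|a|\big)(1-|\theta^\pm|)\Big]da\\&=\frac{L^2}2+L\|V'\|+\sum_\pm\int_I2|a||\theta^\pm|\,da.\end{aligned}$$
By (5.1), it follows that
$$\int_I\|V_x\|\,dx\ge\frac{L^2}2+\psi(p^+)-\psi(p^-)\tag{5.2}$$
for every $\psi\in C^1$ satisfying $|\nabla\psi|\le L$ and $|\nabla\psi(\ell^\pm(a))\cdot\tau^\pm|\le2|a|$ on $I$.

*Step 3: choice of $\psi$.* In (1.1), write $L|z|=\max_{|k|\le L}k\cdot z$ and apply the minimax theorem. The inner minimum is attained at $a=k\cdot\tau^-/2$ and $b=-k\cdot\tau^+/2$, both of which lie in $\bar I$. Thus
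$$\Psi_I=\frac{L^2}2+\max_{|k|\le L}\Big\{k\cdot d-\tfrac14(k\cdot\tau^-)^2-\tfrac14(k\cdot\tau^+)^2\Big\}.\tag{5.3}$$
Let $k$ be a maximizer; then $k\cdot d\ge0$. Take $\psi(z)=\Theta(k\cdot(z-p^-))$, where
$$\Theta'(r)=\min\Big\{1,\ \frac{2|r|}{(k\cdot\tau^-)^2},\ \frac{2|r-k\cdot d|}{(k\cdot\tau^+)^2}\Big\}$$
and entries with zero denominator are omitted. This $\psi$ is admissible in (5.2).

Since $1-\min\{1,\alpha,\beta\}\le(1-\alpha)_++(1-\beta)_+$,
$$\psi(p^+)-\psi(p^-)=\int_0^{k\cdot d}\Theta'\,dr\ge k\cdot d-\tfrac14(k\cdot\tau^-)^2-\tfrac14(k\cdot\tau^+)^2.$$
Now (5.2) and (5.3) finish the proof. ∎

**Lemma 10.** Fix $I$ and $\ell^\pm$. There is $C$ such that, for every small $q>0$, there is a Lipschitz passage $v$ of height at most $Cq^2$, from $\ell^-$ to a translate $\ell^++z$, with
$$|z|\le Cq,\qquad|\nabla v|\le Cq^{-2},\qquad\int|\partial_2v|\le\Psi_I(\ell^-,\ell^+)+Cq.$$

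*Proof.* By Lemma 5(i), applied on each affine piece, it suffices to construct a finitely piecewise affine map with gradient in $\mathcal N_{e_1}$. We use four moves, which can be composed with rigid motions and stacked. The cost of a move is $\int|\partial_2v|$.

*Contraction about $a\in\bar I$.* Take $a$ as the origin, and put $h=q^2$ and $r=2q/(1+q)\in(q,1)$. For each nonzero endpoint $l$ of $I$, prescribe
$$(0,0)\mapsto(0,0),\qquad(l,0)\mapsto(l,0),\qquad(l,h/2)\mapsto(rl,h/2),$$
$$(0,h)\mapsto(0,h/r),\qquad(l,h)\mapsto(ql,h/r).$$
Interpolate affinely on three triangles:

| Vertices | $\partial_1v$ | $\partial_2v$ |
|---|---|---|
| $(0,0),(l,0),(l,h/2)$ | $(1,0)$ | $(2(r-1)l/h,\ 1)$ |
| $(0,0),(l,h/2),(0,h)$ | $(r,\ h(1-1/r)/(2l))$ | $(0,\ 1/r)$ |
| $(0,h),(l,h/2),(l,h)$ | $(q,0)$ | $(2(q-r)l/h,\ 1/q)$ |

All determinants equal one, and $|\partial_1v|\le1$ for small $q$. The two halves agree on $x=0$. The move takes $xe_1$ to $qxe_1+(h/r)e_2$, where $h/r\le q$. On each vertical fibre $v_1$ is monotone, and $|\partial_2v_2|\le1/q$. So the cost is at most $\int_I|x-a|\,dx+|I|q$.

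*Expansion about $b$.* If $v$ is the contraction about $b$, use $\operatorname{diag}(1,-1)\,v(x,h-y)$. This reverses the move, keeps the determinant equal to one, and has the same cost.

*Travel by a distance $D$.* Use $v(x,y)=(qx+Dy/q^2,\ y/q)$ for $0<y<q^2$. It translates the contracted segment by $De_1+qe_2$ and costs at most $|I|(D+q)$.

*Turning by an angle $\vartheta$.* Let $0<|\vartheta|<\pi$ and $k=2\tan(\vartheta/2)$. Let $R_\vartheta$ be the rotation by $\vartheta$. The matrices $\mathbb I$ and $R_\vartheta N_k\in\mathcal M_{e_1}$ agree on the non-vertical vector $(-k/2,1)$. This is the kink of [CK17, Lemma 3.1], also used in [DFK].

For a fixed large $H$, a line in this direction separates the bottom of $I\times(0,H)$ from its top. Let $w$ be continuous, equal to the identity below the line, with gradient $R_\vartheta N_k$ above it. Then $v(x,y)=q\,w(x,y/q^2)$ has determinant one and $|\partial_1v|=q$. It turns the contracted segment by $\vartheta$ within height $Hq^2$, with displacement and cost $O(q)$. For $\vartheta=\pi$, use two turns.

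Now let $a,b$ be optimal in the definition of $\Psi_I$. Contract about $a$, turn to the direction of $\ell^+(b)-\ell^-(a)$, travel by the length of that vector, turn to $\tau^+$, and expand about $b$. Omit any trivial move. The final segment has direction $\tau^+$, and its value at $b$ is $\ell^+(b)+O(q)$. Adding the heights and costs proves the lemma. ∎

## 6. Proofs of Theorems 1(b), 3 and 4

Let $u_\varepsilon\to u$ in $L^1$ with bounded energy, and let $\gamma_\varepsilon$ be the slip of $u_\varepsilon$. We pass to subsequences as in Section 4.

### 6.1 Structure of the limit

We begin with the layerwise approximation of [CK17, DFK]. Fix $Q=I\times J'\Subset\Omega$. For $y\in J'$, let $\hat y$ be the mid-height of the rigid layer in the period containing $y$. Write
$$u_\varepsilon(x,\hat y)=p_\varepsilon(y)+x\tau_\varepsilon(y).$$
This map differs from $u_\varepsilon$ by $O(\varepsilon)$ in $L^1(Q)$. The measures $\mu_\varepsilon(A)=\int_{I\times A}|\partial_2u_\varepsilon|$ converge weakly* to some $\mu$ on a compact neighbourhood of $\bar J'$.

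Let $y^-<y^+$ and $\omega=\mu_\varepsilon([\hat y^-,\hat y^+])$. The passage between these two heights has $\int_I\operatorname{len}=\omega$, so
$$|p^+-p^-|+|\tau^+-\tau^-|\le C\omega.\tag{6.1}$$
Thus $(p_\varepsilon,\tau_\varepsilon)$ is bounded in $BV$ and in $L^\infty$. By Helly's theorem it converges pointwise to some $(p,\tau)$, and $u(x)=p(x_2)+x_1\tau(x_2)$.

Next, $\int_I|B|^{1/2}\le\omega$. On the space of quadratic polynomials, the functional $(\int_I|B|^{1/2})^2$ is continuous, one-homogeneous, and positive away from zero. It therefore controls every norm. By (2.1),
$$|\tau^-\wedge\tau^+|+\big|\tfrac12(\tau^-+\tau^+)\wedge(p^+-p^-)-(\hat y^+-\hat y^-)\big|\le C\omega^2.$$
This implies $|\tau^+-\tau^-|\le C\omega^2$. For small $\omega$, (6.1) shows that the angle between $\tau^\pm$ is acute. For larger $\omega$ the bound is trivial.

Define
$$X_\varepsilon(y)=\big(\tau_\varepsilon(y),\ \tau_\varepsilon(y)\wedge p_\varepsilon(y)-\hat y\big).$$
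Since $p_\varepsilon$ is bounded, we have proved the quadratic estimate
$$|X_\varepsilon(y^+)-X_\varepsilon(y^-)|\le C\mu_\varepsilon([\hat y^-,\hat y^+])^2.\tag{6.2}$$
The limit $X=(\tau,n)$, where $n=\tau\wedge p-y$, therefore satisfies
$$|X(y^+)-X(y^-)|\le C\mu([y^-,y^+])^2.$$

Sum this over partitions of an interval, with mesh tending to zero and with no partition point an atom of $\mu$. The sums of squares converge to the sum of the squared atoms in that interval. Hence
$$|DX|\le C\sum_y\mu(\{y\})^2\delta_y.\tag{6.3}$$
So $DX$ is purely atomic.

At a jump $y$ of $X$, the traces $\ell^\pm_y$ lie on different oriented lines. Choose $r_\varepsilon\to0$ so slowly that $(p_\varepsilon,\tau_\varepsilon)(y\pm r_\varepsilon)$ converge to the one-sided limits of $(p,\tau)$ at $y$. Let $Q_\varepsilon^y$ be the rectangle over $I$ between the corresponding mid-heights. Lemma 9 gives
$$\liminf_{\varepsilon\to0}\int_{Q_\varepsilon^y}|\partial_2u_\varepsilon|\ge\Psi_I(\ell_y^-,\ell_y^+)\ge\frac{|I|^2}2.\tag{6.4}$$
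Rectangles belonging to distinct jumps are eventually disjoint. So $X$ has finitely many jumps in $J'$, and by (6.3) it is constant between them.

With $R=(\tau\,|\,\tau^\perp)$ and $g=\tau\cdot p$, this is the representation (1.2) on $Q$. In Theorem 3 the horizontal sections of $\Omega$ are connected, so the local representations agree and $u\in\mathcal C$.

In Theorem 1(b), the gradients are equi-integrable. Hence $u\in W^{1,1}$ and $\mu$ has no atoms. Then $X$ is locally constant, and $\nabla u=RN_\gamma$ with one rotation $R$ on all of $\Omega$.

### 6.2 Lower bound

Let $U$ be $\Omega$ with the crack lines removed. On $U$, the vector $\tau=\partial_1u$ is locally constant. The unit vectors $a_\varepsilon=\partial_1u_\varepsilon$ converge weakly to the unit vector $\tau$, hence strongly in $L^2$.

Since $\partial_2u_\varepsilon=a_\varepsilon^\perp+\gamma_\varepsilon a_\varepsilon$, we have, as measures on $U$,
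$$\tilde\gamma_\varepsilon:=\gamma_\varepsilon\,a_\varepsilon\cdot\tau\ \overset*\rightharpoonup\ \nu:=\tau\cdot D_2u.$$
Here $\nu=\mathcal L^1\otimes Dg$ in Theorem 3, and $\nu=\gamma\,dx$ in Theorem 1(b).

As $f$ is even and convex, $f(\gamma_\varepsilon)\ge f(\tilde\gamma_\varepsilon)$. Let $f^*$ be the convex conjugate of $f$. For $\zeta\in C_c(U)$ with $\|\zeta\|_\infty<\kappa$,
$$f(\gamma_\varepsilon)\ge\zeta\tilde\gamma_\varepsilon-\chi_\varepsilon f^*(\zeta).$$
Consequently,
$$\liminf_{\varepsilon\to0}\int_{\operatorname{supp}\zeta}f(\gamma_\varepsilon)\ge\int\zeta\,d\nu-\lambda\int f^*(\zeta)\,dx.\tag{6.5}$$
By the duality formula for convex functions of measures [Roc], the supremum of the right side over $\zeta$ is
$$\int_U\lambda f(\nu^a/\lambda)\,dx+\kappa|\nu^s|(U),$$
where $\nu=\nu^a\,dx+\nu^s$ is the Lebesgue decomposition. This proves the lower bound in Theorem 1(b).

For Theorem 3, fix $\zeta$, finitely many cracks $y$, and intervals $I_y\Subset I(y)$. The rectangles $Q^y_\varepsilon$ over $I_y$ are eventually disjoint from each other and from $\operatorname{supp}\zeta$. Their areas tend to zero.

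For $0<\kappa'<\kappa$ we have $f(\gamma_\varepsilon)\ge\kappa'|\partial_2u_\varepsilon|-C_{\kappa'}$. By (6.4), each rectangle therefore adds at least $\kappa\Psi_{I_y}(\ell_y^-,\ell_y^+)$ to the bound (6.5). Let $I_y\uparrow I(y)$, and take the supremum over $\zeta$ and over finite sets of cracks. This gives $\liminf E_\varepsilon(u_\varepsilon)\ge E(u)$.

### 6.3 Upper bound

For Theorem 1(b), use the construction of [CK17]: take $\nabla u_\varepsilon=RN_{\chi_\varepsilon\gamma/\lambda}$. This field is curl-free and converges weakly in $L^1$ to $\nabla u$. Its energy $\int\chi_\varepsilon f(\gamma/\lambda)$ tends to $E(u)$.

For Theorem 3, let $E(u)<\infty$. Lower semicontinuity of the Γ-limsup permits the first two steps below.

*Step 1: reduction to finitely many cracks.* Choose continuity points $y_0<y_1$ of $(R,g,n)$, and freeze these functions outside $[y_0,y_1]$. This does not increase $E$. As $[y_0,y_1]$ exhausts $J$, the derivative of the difference from $u$ tends to zero in total variation. The modified maps therefore converge in $L^1$, by the Poincaré inequality. So we may assume that $Z$ is finite and that $Dg$ has compact support in $J$.

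*Step 2: reduction to smooth slip.* On each component $(\alpha,\beta)$ of $J\setminus Z$, restrict $Dg$ to $(\alpha+2\delta,\beta-2\delta)$ and mollify at scale $\delta$. Let $g_\delta$ be the primitive with $g_\delta(\alpha+)=g(\alpha+)$.

Then $g_\delta\to g$ in $L^1$. The endpoint values converge, so the crack energies converge as well. Since $f$ is convex and $\kappa$-Lipschitz, $\lambda f(g_\delta'/\lambda)$ is bounded by the mollification of the correspondingly restricted measure
$$\lambda f(g'/\lambda)\,dy+\kappa|D^sg|.$$
By continuity of $|I(y)|$, the upper limit of the energies is at most $E(u)$. So we may assume that $g$ is smooth between cracks, with $g'\in C_c^\infty(J\setminus Z)$.

*Step 3: construction.* On each component $(\alpha,\beta)$, replace $g$ by the function $g_\varepsilon$ with $g_\varepsilon(\alpha+)=g(\alpha+)$ and $g_\varepsilon'=\chi_\varepsilon g'/\lambda$. Then $g_\varepsilon\to g$ uniformly, and the bulk energies converge to the first term of $E(u)$.

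Near each crack $y$, the resulting map is rigid on either side. Extending these rigid motions, move the crack to the bottom of a soft layer within distance $\varepsilon$ of $y$.

Fix an interval $I_y\Supset I(y)$. By continuity of the sections, for small $\varepsilon$ the part of $\Omega$ in that layer lies over $I_y$. Apply Lemma 10 on $I_y$ to the affine extensions of $\ell^\pm_y$, with $q=c\sqrt\varepsilon$. Choose $c$ so small that the passage fits inside the layer.

Working upwards through the finitely many cracks, translate each passage to match the map below it. Then translate everything above it to match its top side. This is possible because the directions of the segments agree exactly. All these translations tend to zero.

The resulting maps $u_\varepsilon$ are admissible and uniformly bounded, and they converge to $u$ in $L^1$. In the passages, $f(\gamma_\varepsilon)\le\kappa|\partial_2u_\varepsilon|$. So each crack contributes at most $\kappa\Psi_{I_y}(\ell^-_y,\ell^+_y)+O(\sqrt\varepsilon)$. Letting $I_y\downarrow I(y)$ completes the proof of Theorem 3. ∎

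### 6.4 Proof of Theorem 4

The added energy is nonnegative, so the lower bound of Theorem 3 still holds.

In Step 3 above, the slip is uniformly bounded outside the passages. Inside them it is $O(1/\varepsilon)$, on a set of area $O(\varepsilon)$. The added energy is thus $O(\eta_\varepsilon)$ if there are no cracks, and $O(\eta_\varepsilon/\varepsilon)$ in general. Steps 1 and 2 create no cracks. This proves both upper bounds.

It remains to exclude cracks when $\eta_\varepsilon/\varepsilon\to\infty$. Apply (6.2) to consecutive rigid layers and use the Cauchy–Schwarz inequality. For a sequence of bounded energy,
$$|DX_\varepsilon|(J')\le C\varepsilon\int_\Omega(1+\gamma_\varepsilon^2)\,dx\le C\Big(\varepsilon+\frac\varepsilon{\eta_\varepsilon}\Big)\longrightarrow0.$$
So $X$ is constant on every rectangle, and $u$ has no cracks. ∎
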